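\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\title{\bf Formal and meromorphic integrability\\
of nilpotent singularities in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an analytic vector field in $(\C^3,0)$ with an isolated nilpotent
singularity which has two independent formal meromorphic first integrals and no
non-constant meromorphic one. Thus the convergence theorem of Cerveau and Mattei
does not extend to dimension three, even for a complete system of first integrals.
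\end{abstract}

\section{Introduction and statement of the main result}

Consider a differential system
\begin{equation}\label{sys}
\dot{\mathbf x}=\F(\mathbf x),\qquad \mathbf x\in(\C^n,0),
\end{equation}
where $\F$ is analytic and $\F(0)=0$. Its first integrals are usually sought degree
by degree, so a basic problem is to decide when formal first integrals force the
existence of convergent ones. A \emph{formal meromorphic first integral} is a
quotient $I$ of formal power series with $\nabla I\cdot\F=0$. It is
\emph{meromorphic} if it is a quotient of convergent series. Several such quotients
are \emph{independent} if the exterior product of their differentials is not zero.

\smallskip

In the plane the problem is solved. Mattei and Moussu \cite{MM} proved that a
non-constant power series first integral can be replaced by a convergent one.
Cerveau and Mattei \cite{CM} proved that a formal meromorphic first integral $I$ is
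meromorphic whenever neither $I$ nor $1/I$ is a power series. On the other hand,
Suzuki's example shows that meromorphic integrability is not a topological
invariant, see \cite{Su,CM}.

\smallskip

In dimension three one first integral is not enough. In connection with a question
of Cerveau, Belotto da Silva, Klime\v s, Rebelo and Reis \cite{BKRR} gave vector
fields with a power series first integral and no analytic one. However, one first
integral does not determine the orbits when $n\geq3$. The counterpart of the planar
hypothesis is the existence of $n-1$ independent first integrals. Such complete
systems do lead to convergence when the linear part is not nilpotent, by normal form
theory, see \cite{Br,Zh,Zu} and Theorem \ref{main2} below.

\smallskip

Here we study whether $n-1$ independent formal meromorphic first integrals always
force the existence of $n-1$ independent meromorphic ones. To our knowledge this
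question was open. We show that the answer is negative, already for an isolated
singularity in dimension three with non-zero linear part. The formal model is the
cubic vector field
\begin{equation}\label{model}
\G=\begin{pmatrix} xz-y^3\\ yz\\ x-z^2\end{pmatrix}
+y^2\begin{pmatrix}2x\\ y\\ z\end{pmatrix},
\end{equation}
which has the independent rational first integrals
\begin{equation}\label{UV}
\frac{x^2+2y^3z}{(y-x)^2},\qquad \frac{x^3+3xy^3z+y^6}{(y-x)^3}.
\end{equation}
Two vector fields are \emph{formally orbitally equivalent} if a formal change of
variables takes one to the product of the other by a formal unit. Our results are
as follows.

\begin{theorem}\label{main}
There is an analytic vector field $\F$ in $(\C^3,0)$, with an isolated singular
point and a non-zero nilpotent linear part, such that:
\begin{description}
\item[a)] $\F$ is formally orbitally equivalent to $\G$. In particular it has two
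independent formal meromorphic first integrals.
\item[b)] A germ of $C^\infty$ diffeomorphism maps the complex orbits of $\G$ to
those of $\F$.
\item[c)] Every meromorphic first integral of $\F$ is constant.
\end{description}
\end{theorem}

The second theorem places this example at the first point where a failure is
possible. Its first statement is essentially classical and is included for
comparison.

\begin{theorem}\label{main2}
Assume that system \eqref{sys} has $n-1$ independent formal meromorphic first
integrals. If $n=2$, or if $D\F(0)$ is not nilpotent, then it has $n-1$ independent
meromorphic first integrals. For every $n\geq3$ this conclusion fails for some $\F$
with non-zero nilpotent linear part.
\end{theorem}

\begin{remark}
Neither the functions \eqref{UV} nor their reciprocals are power series, so they are
exactly of the kind that converges in the plane. Complete systems formed by power
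series are not the subject of this work.
\end{remark}

The proof of Theorem \ref{main} has two parts. In Section \ref{sec2} we show that
the orbits of $\G$ near the origin are parametrized by a neighborhood of a compact
cuspidal curve. Outside the curve, this neighborhood is a finite quotient of the end
of $(\C^*)^2$. In Section \ref{sec3} we cut this end along a sector and reglue it by
an exponentially small map. This destroys all the meromorphic functions and does not
change any Taylor series.

Several ingredients come from earlier work. The description of $(\C^*)^2$ as an
affine bundle over an elliptic curve is Serre's, see \cite[Chapter VI]{Ha}.
Sectorial regluings of its end were used by Loray, Touzet and Voronin \cite{LTV} to
classify neighborhoods of elliptic curves. Neighborhoods of rational curves without
meromorphic functions were obtained by regluing in \cite{FL}. The use of the
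Newlander--Nirenberg theorem to realize flat gluings follows Malgrange \cite{Ma} and
Martinet and Ramis \cite{MR}. What we add is a singular point of a vector field
whose space of orbits is such a neighborhood.

\section{A completely integrable nilpotent singularity}\label{sec2}

\subsection{Invariant surfaces}

We write
\[
f_1=y-x,\qquad f_2=x^2+2y^3z,\qquad f_3=x^3+3xy^3z+y^6 .
\]
Expanding the powers we get
\begin{equation}\label{Delta}
f_3^2-f_2^3=y^6\Delta,\qquad \Delta=2x^3-3x^2z^2+6xy^3z-8y^3z^3+y^6 .
\end{equation}

\begin{lemma}\label{lemodel}
The origin is an isolated singular point of $\G$, and $D\G(0)$ is non-zero and
nilpotent. The functions $f_2/f_1^2$ and $f_3/f_1^3$ are first integrals of $\G$.
\end{lemma}

\begin{proof}
The linear part is $(0,0,x)^T$. At a singular point we have $y(z+y^2)=0$. If $y=0$,
then $xz=0$ and $x=z^2$, so the point is the origin. If $y\neq0$, we obtain
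successively $z=-y^2$, $x=y$ and $2y^3=1$. Finally, a direct computation gives
$\nabla f_j\cdot\G=j(z+2y^2)f_j$ for $j=1,2,3$.
\end{proof}

The independence of these first integrals is contained in Lemma \ref{lePi} below.

\subsection{A neighborhood of a cuspidal curve}

Let $\varepsilon=e^{i\pi/3}$. We choose $\mu\in\C^*$ so that the lattice
$\Lambda=\mu\Z[\varepsilon]$ has invariants $g_2=0$ and $g_3=-4$. Let $\wp$ and
$\zeta$ be its Weierstrass functions, and put $q=-\wp'/2$. Then $q^2-\wp^3=1$ and
\[
\zeta(\varepsilon v)=\varepsilon^{-1}\zeta(v),\qquad
\wp(\varepsilon v)=\varepsilon^{-2}\wp(v),\qquad
q(\varepsilon v)=\varepsilon^{-3}q(v).
\]
The first identity implies that $\zeta(v+\lambda)-\zeta(v)=\kappa\bar\lambda$ for
all $\lambda\in\Lambda$, with $\kappa$ constant. By Legendre's relation,
$\kappa=\pi/\mathrm{area}(\C/\Lambda)$.

Consider the surface
\[
T=\C^2_{(v,\xi)}\big/\{(\lambda,\kappa\bar\lambda):\lambda\in\Lambda\}
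\]
and its automorphism $\sigma(v,\xi)=(\varepsilon v,\varepsilon^{-1}\xi)$, of order
six. The following functions are well defined on $T$:
\[
u=\xi-\zeta(v),\qquad \rho=\xi-\kappa\bar v,\qquad
a=e^{\mu\xi-\kappa\bar\mu v},\qquad
b=e^{\varepsilon\mu\xi-\kappa\bar\varepsilon\bar\mu v}.
\]
For $\lambda=\mu$ and $\lambda=\varepsilon\mu$, the two exponents increase by
$(0,2\pi i)$ and $(-2\pi i,0)$ respectively. Hence $(a,b):T\to(\C^*)^2$ is a
biholomorphism. Moreover
\begin{equation}\label{torus}
\begin{gathered}
\log|a|=\mathrm{Re}(\mu\rho),\qquad \log|b|=\mathrm{Re}(\varepsilon\mu\rho),\\
\sigma(a,b)=(a/b,a),\qquad \rho\circ\sigma=\varepsilon^{-1}\rho,\qquad
u\circ\sigma=\varepsilon^{-1}u .
\end{gathered}
\end{equation}
For $R>0$, the group generated by $\sigma$ acts freely on the connected open set
$T_R=\{|\rho|>R\}$.

\smallskip

Let $\PP$ be the weighted projective plane with coordinates $[X_1:X_2:X_3]$ of
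weights $1,2,3$. The curve $C=\{X_3^2=X_2^3\}$ lies in the smooth part of $\PP$ and
has a cusp at $[1:0:0]$. On $X_1\neq0$ we use the coordinates
\[
U=X_2/X_1^2,\qquad V=X_3/X_1^3 .
\]
To get coordinates along the rest of $C$ we write, for small $v$,
\[
v\zeta(v)=A_1(v^6),\qquad v^2\wp(v)=A_2(v^6),\qquad v^3q(v)=A_3(v^6).
\]
The $A_j$ are analytic, $A_j(0)=1$ and $A_3(w)^2-A_2(w)^3=w$. At the point
$[t-A_1(w):A_2(w):A_3(w)]$ we have
\begin{equation}\label{tw}
\frac{X_1X_2}{X_3}=\bigl(t-A_1(w)\bigr)\frac{A_2(w)}{A_3(w)},\qquad
\frac{X_3^2-X_2^3}{X_2^3}=\frac{w}{A_2(w)^3}.
\end{equation}
The left-hand sides are coordinates on $X_2X_3\neq0$. Therefore $(t,w)$, with
$t\in\C$ and $w$ small, are coordinates on a neighborhood of $C$ minus its cusp, and
there $C=\{w=0\}$.

We blow up the point $t=w=0$, and then five more times the point above it on the
strict transform of $C$. Let $Z$ be the last strict transform. Near its cusp we keep
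the coordinates $(U,V)$, and $Z$ has the equation $h=V^2-U^3=0$. Along the rest of
$Z$ we have coordinates $(t,\tau)$ with $w=t^6\tau$, and the equation is $h=\tau=0$.

We define a holomorphic map $\varpi$ from $T_R$ to the blown-up surface by
\[
\varpi=[u:\wp:q]\quad\text{if } v\notin\Lambda,\qquad\quad
(t,\tau)\circ\varpi=(v\xi,\xi^{-6})\quad\text{near } v=0 .
\]
The two formulas agree where both apply, because $[u:\wp:q]=[vu:v^2\wp:v^3q]$.
Below, $\asymp$ means that the quotient of the two sides lies between two positive
constants.

\begin{lemma}\label{leY}
For large $R$, the sets $Y_R=Z\cup\varpi(T_R)$ form a fundamental system of open
neighborhoods of $Z$, and $\varpi$ induces a biholomorphism
$T_R/\langle\sigma\rangle\to Y_R\setminus Z$. Near each point of $Z$ we have
$|h\circ\varpi|\asymp|\rho|^{-6}$, and the images of $\partial_v$ and $\partial_\xi$
have components $O(|\rho|)$ in the above coordinates.
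\end{lemma}

\begin{proof}
The functions $(u,\wp,q)$ identify the part $v\notin\Lambda$ of $T$ with the affine
surface $X_3^2-X_2^3=1$. So $\varpi$ maps this part onto $\PP\setminus C$, and the
fibers are the orbits of $\sigma$. The points with $v=0$ go to the last exceptional
curve, and there $\tau=\xi^{-6}$ also determines the orbit. Thus $\varpi$ avoids $Z$
and is injective on $T_R/\langle\sigma\rangle$.

We take $v$ in the closed fundamental hexagon centered at $0$, so that
$\rho=\xi+O(1)$. On this hexagon there is $c\geq1$ such that
\[
|v\zeta|,\ |v^2\wp|,\ |v^3q|\leq c,\qquad |\zeta|\leq c\,(1+|\wp|^{1/2}).
\]
Fix $\delta>0$ so small that $c\sqrt\delta\leq1/4$ and $|h|\leq(4c)^{-6}$ on
$Y'=\{|U|,|V|<\delta\}$. Then fix $K\geq2c$ with $4c/K^2<\delta$. The sets $Y'$ and
$Y''=\{|t|<K,\ \tau\text{ small}\}$ cover $Z$.

Let $|\rho|$ be large. If $|v\xi|<K$, then $\varpi(v,\xi)\in Y''$ and $h=\xi^{-6}$.
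If $|v\xi|\geq K$, then $|\zeta|\leq|\xi|/2$, so that
$|\xi|/2\leq|u|\leq3|\xi|/2$. In this case $|U|\leq4c/K^2$ and $|V|\leq8c/K^3$,
hence $\varpi(v,\xi)\in Y'$ and $h=u^{-6}$. It follows that $\varpi$ tends to $Z$ as
$|\rho|\to\infty$, with $|h|\asymp|\rho|^{-6}$.

Conversely, a point of $Y''\setminus Z$ is the image of $\xi=\tau^{-1/6}$,
$v=t/\xi$. A point of $Y'\setminus Z$ is the image of a point with
$|u|=|h|^{-1/6}\geq4c$ and
\[
|\zeta|\leq c\,(1+\sqrt\delta\,|u|)\leq|u|/2 .
\]
In both cases $|\xi|\asymp|h|^{-1/6}$, so $Y_R$ contains a neighborhood of $Z$. An
injective holomorphic map between smooth surfaces is an open embedding, and the first
assertion follows.

For the last assertion we use $\partial_vu=\wp$, $\wp'=-2q$ and $q'=-3\wp^2$. They
give
\[
\partial_v(U,V)=-u\,(2V+2U^2,\ 3U^2+3UV),\qquad
\partial_\xi(U,V)=-u^{-1}(2U,\ 3V).
\]
In the other chart, $\partial_v(t,\tau)=(\xi,0)$ and
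$\partial_\xi(t,\tau)=(v,-6\xi^{-7})$.
\end{proof}

\subsection{The space of orbits}

Let $\pi:M\to\C^3$ be the blow-up of the axis $x=y=0$. We denote by $\mathcal E$ its
exceptional divisor and by $\Gamma=\pi^{-1}(0)$ the projective line over the origin.
The sets $\pi^{-1}(B)$, with $B$ a ball centered at $0$, form a fundamental system of
neighborhoods of $\Gamma$. We identify $M\setminus\mathcal E$ with the complement of
the axis. Notice that $\Delta$ vanishes on the axis.

\begin{lemma}\label{lePi}
The map $\Pi=[f_1:f_2:f_3]$ defines a holomorphic map from a neighborhood of
$\Gamma$ in $M$ to $Y_R$, with the following properties.
\begin{description}
\item[i)] $\Pi$ maps $\Gamma$ homeomorphically onto $Z$.
\item[ii)] Near each point of $\Gamma$, $h\circ\Pi$ is the product of $\Delta$ by a
unit.
\item[iii)] Outside $\mathcal E$, $\Pi$ is a submersion and $\ker d\Pi=\C\,\G$.
\item[iv)] For each $p\in\Gamma$, the fiber $\Pi^{-1}(\Pi(p))$ contains an arc which
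starts at $p$ and whose other points are outside $\mathcal E$.
\end{description}
\end{lemma}

\begin{proof}
Near the point of $\Gamma$ given by the direction $x=0$ we use the coordinates
$r=y-x$, $s=x/r$ and $z$. With $m=2(1+s)^3rz$, the map $\Pi$ is
\[
U=s^2+m,\qquad V=s^3+\tfrac32sm+(1+s)^6r^3 .
\]
It is holomorphic, and $V^2-U^3=(1+s)^6\Delta$ by \eqref{Delta}. For $r\neq0$ the
functions $(s,m,r)$ are local coordinates, and
$\partial(U,V)/\partial(m,r)=3(1+s)^6r^2\neq0$. The fiber over the cusp contains the
curve
\[
r=2^{-1/3}s(1+s)^{-2},\qquad z=-2^{-2/3}s(1+s)^{-1},
\]
which gives the arc in {\bf iv)}.

Near any other point of $\Gamma$ we use the coordinates $\theta=y/x$, $x$ and $z$.
Then
\[
\Pi=[\theta-1:1+2\theta^3xz:1+3\theta^3xz+\theta^6x^3],
\]
and for this representative $X_3^2-X_2^3=\theta^6\Delta$, where
\[
\Delta=x^2\,(2x-3z^2+6\theta^3x^2z-8\theta^3xz^3+\theta^6x^4).
\]
Let $O(x)$ denote a holomorphic multiple of $x$. The second equation of \eqref{tw}
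gives $w=\theta^6\Delta\,(1+O(x))$. The first one then gives $t\equiv\theta$ modulo
$\theta^3x$. Therefore
\[
t=\theta\,(1+O(x)),\qquad \tau=w/t^6=\Delta\,(1+O(x)).
\]
So $\Pi$ is holomorphic, also at $\theta=0$, and {\bf ii)} holds. On $\Gamma$ we have
$t=\theta$, which together with the first chart proves {\bf i)}.

We now take $(t,x,z)$ as coordinates. Then $\tau=x^2E$, with
$E\equiv2x-3z^2$ modulo the ideal $(x^2,xz^2)$. At a critical point of $\Pi$ with
$x\neq0$ we would have $E_z=0$ and $2E+xE_x=0$. Near $\Gamma$ the first equation
implies that $|z|$ is bounded by a constant times $|x|^2$. The second one then reads
$6x+O(|x|^2)=0$, which is impossible for small $x\neq0$. Hence $\Pi$ is a submersion
outside $\mathcal E$, and its kernel is given by Lemma \ref{lemodel}.

Finally, the equations $t=t(p)$, $E=0$ define a curve $x=\frac32z^2+\cdots$ in the
fiber of $p$. This completes the proof of {\bf iv)}.
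\end{proof}

We will need to lift vector fields through $\Pi$ with poles only on $\Delta=0$.

\begin{lemma}\label{lelift}
There exist $k\in\mathbb N$ and a holomorphic bundle map $L:\Pi^*TY_R\to TM$,
defined near $\Gamma$, such that $d\Pi\circ L=\Delta^k\,\mathrm{Id}$.
\end{lemma}

\begin{proof}
Since $\pi$ is proper, the sheaves $\pi_*\mathcal Hom(\Pi^*TY_R,TM)$ and
$\pi_*\mathcal End(\Pi^*TY_R)$ are coherent near the origin. Composition with $d\Pi$
maps the first one to the second one. By Lemma \ref{lePi}\,{\bf iii)} the cokernel is
supported on the axis, where $\Delta=0$. By R\"uckert's Nullstellensatz a power of
$\Delta$ annihilates its stalk at the origin. It suffices to apply this to the class
of $\mathrm{Id}$.
\end{proof}

\section{Flat deformation}\label{sec3}

In this section $J_0$ denotes the standard complex structure of the manifold under
consideration.

\subsection{Deformation of the space of orbits}

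Let $\alpha=\arg(-\mu\rho)$. By \eqref{torus},
\[
\alpha\circ\sigma=\alpha-\pi/3,\qquad |a|=e^{-|\mu\rho|\cos\alpha}.
\]
We fix an irrational real number $\gamma$. On the set $|\alpha|<\pi/2$, where
$|a|<1$, we consider the holomorphic vector field
\[
W=\gamma\log(1-a)\;b\,\partial_b ,
\]
with the principal branch of the logarithm. Its flow at time one is
\[
\varphi(a,b)=\bigl(a,(1-a)^\gamma b\bigr).
\]
The field $b\,\partial_b$ is constant in the coordinates $(v,\xi)$. Hence $W$ and its
derivatives are exponentially small as $|\rho|\to\infty$ in each closed subsector of
$|\alpha|<\pi/2$.

Let $\beta:\mathbb R\to[0,1]$ be a smooth function which equals $0$ for
$\alpha\leq-\pi/12$ and $1$ for $\alpha\geq\pi/12$. On $|\alpha|<\pi/4$ we define
\[
\Psi(p)=\exp\bigl(\beta(\alpha(p))\,W\bigr)(p).
\]
For large $R$ this is a local diffeomorphism at the points of $T_R$. The structure
$\Psi^*J_0$ equals $J_0$ on $\pi/12<|\alpha|<\pi/4$, because there $\Psi$ is
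$\varphi$ or the identity. This set is precisely where the sector $|\alpha|<\pi/4$
meets its other images under powers of $\sigma$. So $\Psi^*J_0$ extends to a
$\sigma$-invariant complex structure on $T_R$. We denote by $J_Y$ the induced
structure on $Y_R\setminus Z$.

We recall a theorem of Kajiwara and Sakai \cite{KS}: a meromorphic function on an
arbitrary domain of $\C^n$ is a quotient of two functions holomorphic on that domain.

\begin{proposition}\label{pronofun}
For every large $R$, each meromorphic function on $(Y_R\setminus Z,J_Y)$ is constant.
\end{proposition}

\begin{proof}
We regard the function as a $\sigma$-invariant function $f$ on $T_R$. We say that a
function is defined on $(\alpha_1,\alpha_2)$ \emph{at infinity} if, for each
$\delta>0$, it is defined on $\alpha_1+\delta<\alpha<\alpha_2-\delta$ for $|\rho|$
large enough. The proof has three steps.

\smallskip\noindent
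{\bf i)} \emph{A functional equation.} We lift $\Psi$ to the convex set
\[
\{|\alpha|<\pi/4,\ \mathrm{Re}(-\mu\rho)>R'\}\subset\C^2 .
\]
The lift commutes with the lattice translations. Its difference with the identity
tends to zero in the $C^1$ norm as $R'\to\infty$. Hence, for large $R'$, $\Psi$ is
injective there and its image contains $(-\pi/4,\pi/4)$ at infinity. On this image
$g=f\circ\Psi^{-1}$ is meromorphic for $J_0$.

If $\pi/12<\alpha(p)<\pi/4$, then $f(p)=g(\varphi(p))$ and $f(\sigma p)=g(\sigma p)$.
Since $f\circ\sigma=f$, we obtain
\begin{equation}\label{func}
g=g\circ\varphi\circ\sigma^{-1}
\end{equation}
on $(-\pi/4,-\pi/12)$ at infinity.

\smallskip\noindent
{\bf ii)} \emph{Extension to $T$.} The right-hand side of \eqref{func} is defined on
$(-7\pi/12,-\pi/12)$ at infinity, so it extends $g$ to $(-7\pi/12,\pi/4)$. As
$\varphi$ is defined for $|\alpha|<\pi/2$, a second application of \eqref{func}
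extends $g$ to $(-5\pi/6,\pi/4)$ at infinity. This interval has length $13\pi/12$.
Thus $g$ is meromorphic on a set
\[
\Omega=\{\alpha_1<\alpha<\alpha_2,\ |\rho|>R''\},\qquad \pi<\alpha_2-\alpha_1<2\pi .
\]
By \eqref{torus}, $\Omega$ is a Reinhardt domain in the coordinates $(a,b)$, and the
convex hull of its logarithmic image is $\mathbb R^2$. The Laurent series of a
holomorphic function on $\Omega$ therefore converges on all of $(\C^*)^2$. By the
theorem of Kajiwara and Sakai, $g$ extends meromorphically to $(\C^*)^2$.

\smallskip\noindent
{\bf iii)} \emph{Monodromy.} By the identity theorem, \eqref{func} gives
\[
g\bigl(a,(1-a)^\gamma b\bigr)=g(a/b,a),\qquad 0<|a|<1,\quad b\in\C^* .
\]
We continue this identity along a loop around $a=1$. The right-hand side is
single-valued, so $g(a,e^{2\pi i\gamma}b)=g(a,b)$. Since $\gamma$ is irrational,
$g=g(a)$ does not depend on $b$. The identity becomes $g(a)=g(a/b)$, and $g$ is
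constant. Then $f$ is constant on an open set, and hence on the connected set $T_R$.
\end{proof}

\subsection{Deformation of the phase space}

For a ball $B$ centered at the origin we write $B^*=B\setminus\{\Delta=0\}$. If $B$
is small, Lemmas \ref{leY} and \ref{lePi} show that $\Pi$ maps $B^*$ to
$Y_R\setminus Z$ and that
\begin{equation}\label{size}
|\rho\circ\Pi|\asymp|\Delta|^{-1/6}\quad\text{on } B^* .
\end{equation}

\begin{proposition}\label{proJ}
On a small ball $B$ there is a $C^\infty$ integrable almost complex structure $J$
such that $J-J_0$ vanishes to infinite order on $\Delta=0$, and
$\Pi:(B^*,J)\to(Y_R\setminus Z,J_Y)$ is holomorphic.
\end{proposition}

\begin{proof}
We take $B$ so that \eqref{size} and Lemma \ref{lelift} hold on a ball of twice its
radius. The sector $\Sigma=\{|\alpha|<\pi/6\}\subset T_R$ is embedded in
$Y_R\setminus Z$ by $\varpi$, and we identify it with its image. On
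$\Pi^{-1}(\Sigma)$ we define the holomorphic vector field
\[
\widetilde W=\Delta^{-k}L(W\circ\Pi).
\]
It satisfies $d\Pi(\widetilde W)=W\circ\Pi$. By Lemma \ref{leY} and \eqref{size},
there are positive constants $c_1,c_2$ such that its Euclidean norm in $\C^3$
satisfies
\begin{equation}\label{small}
|\widetilde W|\leq c_1|\Delta|^{-k-1}\exp\bigl(-c_2|\Delta|^{-1/6}\bigr).
\end{equation}

Let $\mathcal U$ be the set of points of $B^*\cap\Pi^{-1}(\Sigma)$ where
$|\alpha\circ\Pi|<\pi/8$, and let $p\in\mathcal U$. For a small constant $c_3$, we
have $|\Delta|\asymp|\Delta(p)|$ on the ball of center $p$ and radius
$c_3|\Delta(p)|$. On this ball $\Pi$ lifts to $T_R$, and $\rho\circ\Pi$ is harmonic
and of size $|\Delta(p)|^{-1/6}$. By the interior estimates for harmonic functions,
its derivatives of order $j$ are $O(|\Delta(p)|^{-j-1/6})$ on the ball of half the
radius. After shrinking $B$, this has two consequences.
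\begin{itemize}
\item Each derivative of $\beta\circ\alpha\circ\Pi$ is bounded on $\mathcal U$ by a
constant times a power of $1/|\Delta|$.
\item The ball of center $p$ and radius $|\Delta(p)|^2$ is contained in
$\Pi^{-1}(\Sigma)$.
\end{itemize}
By \eqref{small}, the flow of $\widetilde W$ is defined on half of this last ball for
complex times of modulus at most $2$. By Cauchy's inequalities, its difference with
the identity and all the derivatives of this difference are $O(|\Delta(p)|^N)$ at
$p$, for every $N$ and for times in $[0,1]$. Therefore the map
\[
\widetilde\Psi(p)=\exp\bigl(\beta(\alpha(\Pi(p)))\,\widetilde W\bigr)(p),
\qquad p\in\mathcal U,
\]
is well defined, and every derivative of $\widetilde\Psi-\mathrm{Id}$ is
$O(|\Delta|^N)$ for every $N$. In particular $\widetilde\Psi$ is a local
diffeomorphism if $B$ is small. By construction $\Pi\circ\widetilde\Psi=\Psi\circ\Pi$.

We set $J=\widetilde\Psi^*J_0$ on $\mathcal U$ and $J=J_0$ on the rest of $B$. The
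map $\widetilde\Psi$ is holomorphic where $\pi/12<|\alpha\circ\Pi|<\pi/8$. So $J$ is
smooth and integrable on $B^*$, and $\Pi$ is holomorphic from $J$ to $J_Y$.

Every derivative of $J-J_0$ is $O(|\Delta|^N)$ on $B^*$ for every $N$, and $|\Delta|$
is bounded by a constant times the distance to $\{\Delta=0\}$. Hence $J-J_0$ is
smooth on $B$ and vanishes to infinite order on $\Delta=0$. The Nijenhuis tensor of
$J$ is zero on the dense set $B^*$, and so it is zero on $B$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

The last step for Theorem \ref{main} is to show that first integrals descend to a
whole punctured neighborhood of $Z$.

\begin{proposition}\label{prodesc}
Let $B'\subset B$ be a ball centered at the origin. Let $I$ be a meromorphic function
on $(B'^*,J)$ whose differential vanishes on $\ker d\Pi$. Then $I$ is constant.
\end{proposition}

\begin{proof}
All meromorphic functions in this proof refer to $J$ or $J_Y$. We use repeatedly that
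a connected open subset of $M$, or of $Y_R$, remains connected when we remove
$\{\Delta=0\}$, or $Z$.

Let $p\in\Gamma$. By Lemma \ref{lePi}\,{\bf iv)}, there is an arc in $\pi^{-1}(B')$,
contained in the fiber of $p$, which joins $p$ to a point $p'\notin\mathcal E$. By
Lemma \ref{lePi}\,{\bf iii)}, a neighborhood of $p'$ is diffeomorphic to the product
of a neighborhood $N_p$ of $\Pi(p)$ and a disc, with $\Pi$ as the first projection.
Over $N_p\setminus Z$ this projection is a holomorphic submersion with connected
fibers, along which $I$ is constant. Hence there is a meromorphic function $I_p$ on
$N_p\setminus Z$ such that
\begin{equation}\label{desc}
I=I_p\circ\Pi
\end{equation}
near $p'$, outside $\Delta=0$. The points $p$ and $p'$ lie in the same connected
component of $\Pi^{-1}(N_p)\cap\pi^{-1}(B')$. By the identity theorem, \eqref{desc}
also holds near $p$, outside $\Delta=0$.

Let $p_1\in\Gamma$ be close to $p$, and let $N\subset N_p\cap N_{p_1}$ be a connected
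open neighborhood of $\Pi(p_1)$. Near $p_1$ and outside $\Delta=0$ we have
$I_p\circ\Pi=I_{p_1}\circ\Pi$, and $\Pi$ is open there. So $I_p=I_{p_1}$ on a
non-empty open subset of $N\setminus Z$, and hence on $N\setminus Z$.

Since $\Pi:\Gamma\to Z$ is a homeomorphism, the germs of the $I_p$ form a section
over $Z$ of the sheaf
\[
N\longmapsto\{\text{meromorphic functions on }N\setminus Z\}.
\]
A section of a sheaf over a compact subset of a manifold extends to a neighborhood,
see \cite[II.3.3]{Go}. We obtain a meromorphic function on $Y_{R'}\setminus Z$ for
some large $R'$. It is constant by Proposition \ref{pronofun}. By \eqref{desc}, $I$
is constant on an open set, and hence on $B'^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Newlander--Nirenberg theorem \cite{NN}, a smooth integrable almost complex
structure has smooth holomorphic charts. So there is a germ of $C^\infty$
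diffeomorphism $\Phi$ of $(\C^3,0)$ with $\Phi^*J=J_0$. Since $J-J_0$ is flat at the
origin, so is $\bar\partial\Phi$. The Taylor series $\widehat\Phi$ therefore contains
no conjugate variables, and it is a formal change of variables.

\smallskip\noindent
\emph{The vector field, and statement {\bf b)}.} The real plane field $\C\,\G$ is
smooth on $B\setminus\{0\}$. On $B^*$ it is the kernel of a $J$-holomorphic
submersion, so it is a $J$-holomorphic field of complex lines. By continuity the same
is true on $B\setminus\{0\}$. Its pull-back by $\Phi$ is a holomorphic line field on
a punctured neighborhood of the origin.

The slopes of this line field are meromorphic functions, and they extend to the
origin by Levi's theorem. Clearing denominators, we obtain an analytic vector field
$\F$ tangent to it whose components have no common factor. The zero set of $\F$ then
has codimension at least two. Outside the origin $\F$ is locally a multiple of a
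non-vanishing holomorphic vector field, so it has no zeros there. This proves
{\bf b)}.

\smallskip\noindent
\emph{Statement {\bf a)}.} Put $g_j=f_j\circ\Phi$, and regard $\F$ as a derivation.
The real vector field $\F+\overline\F$ is tangent to the pull-back of $\C\,\G$. By
Lemma \ref{lemodel},
\[
g_1\,(\F+\overline\F)g_j-j\,g_j\,(\F+\overline\F)g_1=0,\qquad j=2,3 .
\]
We take Taylor series at the origin. The terms with $\overline\F$ disappear, and we
find that $(f_2/f_1^2)\circ\widehat\Phi$ and $(f_3/f_1^3)\circ\widehat\Phi$ are first
integrals of $\F$. They are independent by Lemma \ref{lePi}\,{\bf iii)}.

Thus $\widehat\Phi_*\F$ and $\G$ have two independent first integrals in common, so
they are proportional over the field of fractions of $\C[[x,y,z]]$. The components of
each one generate an ideal of finite codimension, and so they have no common factor.
The factor of proportionality is therefore a unit. This proves {\bf a)}. It also
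shows that $\F(0)=0$ and that $D\F(0)$ is non-zero and nilpotent.

\smallskip\noindent
\emph{Statement {\bf c)}.} If $I$ is a meromorphic first integral of $\F$, then
$I\circ\Phi^{-1}$ satisfies the hypotheses of Proposition \ref{prodesc} on some ball
$B'$. Hence $I$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $n=2$ follows from the results of \cite{MM,CM} recalled in the introduction.

Assume that $D\F(0)$ is not nilpotent. We take any formal coordinates in which $\F$
is in Poincar\'e--Dulac normal form, with semisimple part
$S=\sum\lambda_ix_i\partial_{x_i}\neq0$. For a $\mathbb Q$-linear map $\psi:\C\to\C$
we put $S_\psi=\sum\psi(\lambda_i)x_i\partial_{x_i}$. On each jet space, $S_\psi$ is
a polynomial without constant term in the derivation $\F$. Hence $S_\psi$ annihilates
the power series annihilated by $\F$, and preserves the ideals preserved by $\F$.

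Let $I=P/Q$ be a non-constant first integral, with $P$ and $Q$ coprime. We claim that
$S_\psi I=0$. This is clear if $P$ or $Q$ is a unit. Otherwise the series $P-cQ$,
$c\in\C$, are pairwise coprime non-units, and each one generates an $\F$-invariant
ideal. All of them divide $Q\,S_\psi P-P\,S_\psi Q$, which must then be zero.

As there are $n-1$ independent first integrals, $\F$ and all the $S_\psi$ are
proportional to $S$. Taking $\psi$ with rational values and $S_\psi\neq0$, we see
that $(\lambda_1,\dots,\lambda_n)$ is a multiple of an integer vector. Moreover
$\F=gS$, where $g$ is a power series. This is immediate if two of the $\lambda_i$ are
non-zero. If only one is non-zero, it follows from $[S,\F]=0$.

Bruno's theorem \cite{Br} gives a convergent normalizing transformation when a normal
form is a power series multiple of $S$ and the non-zero divisors
$\sum k_i\lambda_i$, $k\in\Z^n$, are bounded away from zero. Both conditions hold
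here. In the resulting analytic coordinates we again have $\F=gS$. The Laurent
monomials $\mathbf x^k$ with $\sum k_i\lambda_i=0$ provide $n-1$ independent
meromorphic first integrals.

Finally, let $n\geq3$. We add the equations $\dot x_4=\dots=\dot x_n=0$ to the system
of Theorem \ref{main}. The new system has a non-zero nilpotent linear part and $n-1$
independent formal meromorphic first integrals. By Theorem \ref{main}\,{\bf c)}, each
of its meromorphic first integrals is constant on a generic slice
$(x_4,\dots,x_n)=\text{const}$. So it depends only on $x_4,\dots,x_n$, and at most
$n-3$ such first integrals are independent.
\end{proof}

\end{document}
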